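# Linear sets of minimum size: a converse to the Jena–Van de Voorde theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jena and Van de Voorde constructed $\mathbb F_q$-linear sets of rank $k$ in $\mathrm{PG}(d,q^n)$ with $q^{k-1}+\dots+q^{k-d}+1$ points. For prime $n$ and every $q$, we prove that no spanning linear set of rank $k\le n+d$ is smaller. For $q\ge3$ and $k\le n+d-1$, we show that their examples and the cones $S\times\mathbb F_q^d$ are the only extremal ones. For $q=2$ the same holds when $k\le n+d-2$, and a new example in $\mathrm{PG}(1,2^7)$ shows that it can fail at the next rank. The results extend to composite $n$, with the least prime divisor of $n$ replacing $n$ in these ranges.

## 1. Introduction

Let $K=\mathbb F_{q^n}$ with $n\ge2$, and let $\nu$ be the least prime divisor of $n$. An $\mathbb F_q$-subspace $U\subseteq K^{d+1}$ of dimension $k$ defines the *linear set* $L_U=\{Ku:0\ne u\in U\}$ of *rank* $k$. The *weight* of a point $P$ is $w(P)=\dim_{\mathbb F_q}(U\cap P)$. We call $U$ *spanning* if $KU=K^{d+1}$. Put
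$$\theta(k,d)=q^{k-1}+\dots+q^{k-d}+1,\qquad \Pi_j(\alpha)=\langle1,\alpha,\dots,\alpha^{j-1}\rangle_{\mathbb F_q},\qquad \deg\alpha=[\mathbb F_q(\alpha):\mathbb F_q].$$
We say that $U$ has type I or type II if it is $\mathrm{GL}(d+1,K)$-equivalent to, respectively,

- **(I)** $\Pi_{k_0}(\alpha)\times\dots\times\Pi_{k_d}(\alpha)$, where $\alpha\in K\setminus\mathbb F_q$, $k_i\ge1$ and $\sum k_i=k$;
- **(II)** $S\times\mathbb F_q^d$, where $S\subseteq K$ is a subspace of dimension $k-d\geq 1$.

The main theorem of Jena and Van de Voorde [JV] states that type I has $|L_U|=\theta(k,d)$ provided $k_i+k_j\le\deg\alpha+1$ for all $i\ne j$. Type II has the same size, by a direct count.

### Previous results

*Lower bounds.* De Beule and Van de Voorde [DV] proved $|L_U|\ge\theta(k,d)$ when some hyperplane meets $L_U$ in a canonical subgeometry. Jena and Van de Voorde conjectured the bound for all spanning $U$ when $n$ is prime and $k\le n+d$ (Open Problem B of [JV], as formulated in [AS]). Adriaensen and Santonastaso [AS] proved this for $q\ge n$. That restriction comes from a theorem of Csajbók, Marino and Pepe [CMPe, Theorem 2] on linear sets without points of weight one. It is still present in the recent paper [DDPZ].

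*Equality.* On a line, [JV] classifies rank at most $4$ and part of rank $5$. For prime $n$, Napolitano, Polverino, Santonastaso and Zullo [NPSZ] obtained classification results assuming that there are two points whose weights sum to $k$. Further examples for composite $n$ appear in [NPSZ, AS].

### New results

**Theorem 1.** Let $d\ge1$, and let $U\subseteq K^{d+1}$ be spanning of dimension $k$.

(a) If $k\le\nu+d$, then $|L_U|\ge\theta(k,d)$.

(b) Suppose that $q\ge3$ and $k\le\nu+d-1$, or that $q=2$ and $k\le\nu+d-2$. Then $|L_U|=\theta(k,d)$ if and only if $U$ has type I or II.

(c) For every $d$, increasing any one of these three bounds on $k$ by one makes the corresponding statement false for some $q$ and $n$.

Part (a) proves the Jena–Van de Voorde conjecture for all $q$. Part (b) turns their construction into a classification, with no assumption on the weights. Two ingredients hold for all $q$, $n$ and $k$.

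**Theorem 2.** Let $U\subseteq K^{d+1}$ have dimension $k\ge1$. For $e\mid n$ put $m_e=\dim_{\mathbb F_{q^e}}(\mathbb F_{q^e}U)$. Then $L_U$ has a point of weight one if and only if
$$e(m_e-1)\ge k-1\quad\text{for all }e\mid n.\tag{1}$$
If every point of $L_U$ has weight at least $w\ge2$, then $L_U=L_{\mathbb F_{q^e}U}$ for some $e\mid n$ with $e\ge w$.

This removes the hypothesis $q\ge n$ from the theorem of Csajbók, Marino and Pepe.

Call $U\subseteq K^2$ *extremal* if $k\ge2$, there is a point of weight one, and $|L_U|=q^{k-1}+1$. Let $W=W(U)$ be the $\mathbb F_q$-span of all $\det(u,u')$ with $u,u'\in U$.

**Theorem 3.** If $U\subseteq K^2$ is extremal, then $W=\det(u,U)$ for every $u\in U$ spanning a point of weight one. In particular $\dim W=k-1$.

Every $\mathbb F_q$-hyperplane of $K$ is a scalar multiple of $\Pi_{n-1}(\alpha)$ when $\deg\alpha=n$. Hence Theorem 1(b) has the following special cases.

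**Corollary 4.** Let $n$ be prime and $q\ge3$.

(a) For an $\mathbb F_q$-linear map $f:K\to K$, the function $f(x)/x$ takes exactly $q^{n-1}+1$ values on $K\setminus\{0\}$ if and only if the graph of $f$ has type I.

(b) A linear blocking set $L_U$ of rank $n+1$ in $\mathrm{PG}(2,q^n)$ has $q^n+q^{n-1}+1$ points if and only if $U$ has type I.

For these parameters, (a) answers the classification question of [CMPo] recalled in Open Problem A of [JV]. Sziklai's preprint [Sz] implies that, for primes $n$ and $q\ge5$, every smallest nontrivial blocking set of $\mathrm{PG}(2,q^n)$ is linear of rank $n+1$ and has the size in (b). Given that result, (b) determines all of them. We do not use [Sz] in any proof.

We use basic matroid theory [O], Rado's theorem on independent transversals, and the theorems of Cauchy–Davenport and Vosper [V].

## 2. Determinants attached to a linear set on a line

Write $[j]=(q^j-1)/(q-1)$ for $j\ge0$ and $[j]=0$ for $j<0$. In this section $U\subseteq K^2$ is spanning of dimension $k$.

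Let $\sigma(x)=x^q$, and let $U^*=\mathrm{Hom}_{\mathbb F_q}(U,K)$, the $K$-dual of $U\otimes K$. For an $\mathbb F_q$-linear map $f$ into $K$ and $i\in\mathbb Z_n$, put $f_i=\sigma^i\circ f$. We use *Moore's lemma*: if the image of $f$ has dimension $r$, then the $f_i$ span a $K$-space of dimension $r$, and any $r$ consecutive ones form a basis. The same holds with any generator of $\mathrm{Gal}(K/\mathbb F_q)$ in place of $\sigma$.

Let $a,b\in U^*$ be the two coordinate functions. With indeterminates $X_i,Y_i$, define
$$C_i=\langle a_i,b_i\rangle_K,\qquad \omega_i=a_i\wedge b_i,\qquad \ell_i=X_ib_i-Y_ia_i,\qquad \rho(A)=\dim_K\sum_{i\in A}C_i .$$
The function $\rho$ is increasing, submodular and translation invariant, with $\rho(\{i\})=2$ and $\rho(\mathbb Z_n)=k$.

Identify $\bigwedge^kU^*$ with $K$ by means of an $\mathbb F_q$-basis of $U$. For $2|I|+|J|=k$, define the polynomial
$$\langle I\mid J\rangle=\bigwedge_{i\in I}\omega_i\wedge\bigwedge_{j\in J}\ell_j .$$
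It is zero if $I$ meets $J$. Rado's theorem says that subspaces $V_1,\dots,V_k$ have linearly independent representatives if and only if $\dim\sum_{i\in A}V_i\ge|A|$ for all $A$. Listing $C_i$ twice for $i\in I$, we obtain, for disjoint $I$ and $J$,
$$\langle I\mid J\rangle\ne0\iff\rho(A)\ge|A|+|A\cap I|\ \text{ for all }A\subseteq I\cup J.\tag{2}$$

For a polynomial $F$, let $\overline F(X,Y)$ be the result of substituting $X_i=X^{q^i}$ and $Y_i=Y^{q^i}$ for $0\le i<n$. If $F$ is homogeneous of degree less than $q$ in each pair $(X_i,Y_i)$, then distinct monomials stay distinct. In that case $\overline F=0$ implies $F=0$.

Let $\pi_P(X,Y)$ be a nonzero linear form vanishing on $P$, and put
$$G_r=\prod_{P\in L_U}\pi_P^{[w(P)-r]}.$$
Since $[k]=\sum_P[w(P)]=|L_U|+q\deg G_1$, we have
$$|L_U|=q^{k-1}+1+q\bigl([k-2]-\deg G_1\bigr).\tag{3}$$

**Lemma 5.** If $|I|=r$ and $J\subseteq\{j_0,\dots,n-1\}$, then $G_r^{q^{j_0}}$ divides $\overline{\langle I\mid J\rangle}$.

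*Proof.* Let $P$ have weight $w>r$. Each $C_i$ restricts to a one-dimensional space of forms on $(U\cap P)\otimes K$. So there are $w-r$ independent vectors of $(U\cap P)\otimes K$ killed by all $C_i$ with $i\in I$. Compute the determinant in a basis that begins with these vectors.

In the first $w-r$ columns, only the rows $\overline{\ell_j}$ can be nonzero, and the entries of row $\overline{\ell_j}$ there are multiples of $\pi_P^{q^j}$. Each nonzero term of the determinant uses $w-r$ distinct such rows. It is therefore divisible by $\pi_P^{q^{j_0}[w-r]}$. ∎

Determinants of Dickson type have been used before to detect weights; see [C]. Here we need their orders of vanishing.

**Local coordinates.** Let $P=Kv$ have weight $w$. Choose $v'$ with $\det(v,v')=1$, and write $u=s(u)v+t(u)v'$. Put
$$S=s(U\cap P),\qquad T=t(U)=\det(v,U).$$
Then $\dim S=w$, $\dim T=k-w$, $ST\subseteq W$, and $\omega_i=s_i\wedge t_i$.

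Evaluation *at $P$* means setting $(X_i,Y_i)=\sigma^i(v)$, which turns $\ell_i$ into $t_i$. Let $\partial_j$ be the derivative in $(X_j,Y_j)$ along $-\sigma^j(v')$; it replaces $\ell_j$ by $s_j$. The $t_j$ vanish on $U\cap P$. So for $|A|=w$ and $|B|=k-w$,
$$\bigwedge_{i\in A}s_i\wedge\bigwedge_{j\in B}t_j=\kappa\,\det(s_i:i\in A)\,\det(t_j:j\in B).\tag{4}$$
The determinants on the right are taken on $U\cap P$ and $U/(U\cap P)$, and $\kappa\ne0$ is independent of $A$ and $B$. If instead $|B|>k-w$, the wedge product is zero.

## 3. Points of weight one and the lower bound

**Proposition 6.** Let $U\subseteq K^{d+1}$ satisfy (1), with $k\ge2$. Then $|L_U|\ge q^{k-1}+1$. If $d=1$, then moreover $k-1\le n$,
$$\rho(A)\ge|A|+1\quad\text{for all nonempty }A\subseteq\{0,\dots,k-2\},\tag{5}$$
and $D:=\langle k-2\mid0,\dots,k-3\rangle$ is nonzero.

*Proof.* Taking $e=n$ in (1) shows that $\dim_KKU\ge2$.

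First let $d=1$. Call $I\subseteq\mathbb Z_n$ independent if $|A|\le\rho(A)-1$ for all nonempty $A\subseteq I$. This defines a matroid, by the Edmonds–Rota construction [O, §11.1]; it is a Dilworth truncation. The matroid is translation invariant, so its connected components are the cosets of a subgroup $e\mathbb Z_n$ with $e\mid n$.

Call an independent set $A$ *tight* if $\rho(A)=|A|+1$. Singletons are tight. By submodularity, two intersecting tight subsets of an independent set have tight union. Thus a basis $B$ of the component $e\mathbb Z_n$ is partitioned by its maximal tight subsets.

Let $x\in e\mathbb Z_n\setminus B$ have fundamental circuit $Z$. Then
$$|Z|\ge\rho(Z)\ge\rho(Z\setminus x)\ge|Z|.$$
So $Z\setminus x$ is tight, it lies in a single part of $B$, and $C_x\subseteq\sum_{i\in B}C_i$. Since the component is connected, $B$ has only one part. Hence $|B|=\rho(e\mathbb Z_n)-1$.

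The space $\sum_{i\in e\mathbb Z_n}C_i$ consists of the restrictions to $U$ of all $\mathbb F_{q^e}$-linear maps $K^2\to K$. So $\rho(e\mathbb Z_n)=m_e$, and the matroid has rank $e(m_e-1)\ge k-1$. In particular $k-1\le n$.

If $j$ lies in the closure of $\{0,\dots,j-1\}$, then by translation and induction so does every element, and the rank is at most $j$. Therefore $\{0,\dots,k-2\}$ is independent, which is (5). By (2), $D\ne0$. The form $\overline D$ has degree $[k-2]$ and is divisible by $G_1$. Now (3) gives the bound.

For general $d$, take a large prime $r>k$ and put $K'=\mathbb F_{q^{nr}}$. There is a $K'$-linear map $\phi:K'^{\,d+1}\to K'^{\,2}$ with $\det(\phi x,\phi x')\ne0$ for all $K$-independent $x,x'\in K^{d+1}$. Indeed, this condition is the nonvanishing of one nonzero polynomial that does not depend on $r$.

Such a map preserves the rank and size of $L_U$, and it preserves $m_e$ for $e\mid n$. Every other divisor $e$ of $nr$ exceeds $k$ and has $m_e\ge2$. So $\phi(U)$ satisfies (1) over $K'$, and the case $d=1$ applies. ∎

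**Proof of Theorem 2.** For nonzero $x\in\mathbb F_{q^e}U$ we have $\dim(U\cap\mathbb F_{q^e}x)\ge k-e(m_e-1)$. So if (1) fails at $e$, then $e>1$, all weights are at least two, and $L_{\mathbb F_{q^e}U}=L_U$. If (1) holds and $k\ge2$, then $|L_U|>q^{k-1}>[k]/(q+1)$, so some point has weight one. The case $k=1$ is trivial.

For the last assertion, choose $e\mid n$ maximal with $L_{\mathbb F_{q^e}U}=L_U$. By the previous paragraph, $\mathbb F_{q^e}U$ satisfies (1) over the base field $\mathbb F_{q^e}$. Hence $|L_U|\ge q^{e(m_e-1)}$, by Proposition 6, or trivially if $e=n$ or $m_e=1$. Counting vectors as in [DDPZ] gives
$$|L_U|(q^w-1)<q^k\le q^{em_e},$$
so $w\le e$. ∎

**Proof of Theorem 1(a).** If $1<e\mid n$, then $e(m_e-1)\ge\nu d\ge\nu+d-1\ge k-1$. By Theorem 2 there is a point $Ku$ of weight one, with $u\in U$.

We project from this point, as in [DV, AS]. The image $U'$ of $U$ in $K^{d+1}/Ku$ is spanning of dimension $k-1$. For $Q\in L_{U'}$, let $U_Q\subseteq U$ be the preimage of $U'\cap Q$. It defines a linear set of rank $w(Q)+1$ on a line, with a point of weight one. By Theorem 2 and Proposition 6,
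$$|L_U|=1+\sum_Q\bigl(|L_{U_Q}|-1\bigr)\ge1+\sum_Qq^{w(Q)}=q^{k-1}+|L_{U'}|.\tag{6}$$
The bound follows by induction on $d$, starting from a single point when $d=0$. ∎

## 4. Extremal linear sets on a line

**Proof of Theorem 3.** By (3), $\deg G_1=[k-2]$. Lemma 5 therefore gives constants $c_j\in K$ with
$$\overline{\langle j\mid0,\dots,k-3\rangle}=c_jG_1\qquad(j\in\mathbb Z_n).\tag{7}$$
Here $c_0=\dots=c_{k-3}=0$, and $c_{k-2}\ne0$ by Proposition 6.

Identify $K\otimes_{\mathbb F_q}K$ with $K^n$ by $x\otimes y\mapsto(x^{q^j}y)_j$. Evaluate (7) at a point of weight one, taking $v=u\in U$, so that $s_j(u)=1$ and $G_1(u)\neq0$. By (4), $c_j$ is a fixed multiple of $\det(t_j,t_0,\dots,t_{k-3})$. Expanding along the first row shows that $c=(c_j)$ lies in $T\otimes K$, where $T=\det(u,U)$.

Suppose that two vectors of weight one give different spaces $T$ and $T'$. Then $c\in(T\cap T')\otimes K$ and $\dim(T\cap T')\le k-2$. By Moore's lemma, a vector of this space with $k-2$ consecutive zero entries is zero. This is a contradiction, so $T$ does not depend on $u$.

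Finally, the vectors of weight one span $U$. Otherwise they would lie in a hyperplane $U_0$ of $U$, and $L_U=L_{U_0}$ would have at most $[k-1]$ points. Hence $W=T$. ∎

The next lemma is a form of Kronecker's normal form. Its case $r=1$ is used in [BSZ, NPSZ].

**Lemma 7.** Let $\alpha\in K\setminus\mathbb F_q$, and let $V$ be an $\mathbb F_q$-subspace of $K^m$ containing no nonzero $\mathbb F_q(\alpha)$-subspace. Put $r=\dim(V+\alpha V)-\dim V$. Then $V=\bigoplus_{i=1}^r\Pi_{k_i}(\alpha)v_i$ for suitable $v_i$ and $k_i\geq 1$.

In particular, a spanning $U\subseteq K^{d+1}$ with $k-d<\nu$ and $\dim(U+\alpha U)\le k+d+1$ has type I.

*Proof.* The spaces $V_j=\{x:x,\alpha x,\dots,\alpha^jx\in V\}$ decrease to zero. Multiplication by $\alpha$ induces injections $V_{j+1}/V_{j+2}\to V_j/V_{j+1}$. Choose bases of these quotients from the last to the first, each extending the image of the previous one, as for the Jordan form. This gives a basis of $V$ consisting of $\dim V_0/V_1=r$ chains $v_i,\alpha v_i,\dots,\alpha^{k_i-1}v_i$.

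In the special case, all weights are at most $k-d<\deg\alpha$, so the hypothesis holds. There are at most $d+1$ vectors $v_i$ and they span $K^{d+1}$, so they form a basis. ∎

**Lemma 8.** Let $U\subseteq K^2$ be extremal, with $W=\mu\Pi_{k-1}(\alpha)$ for some $\mu\ne0$ and $\deg\alpha\ge k+1$. Then $\dim(U+\alpha U)\le k+2$.

*Proof.* Put $V=U+\alpha U$, so that $\det(V,U)\subseteq\mu\Pi_k(\alpha)$. Take $u\in U$ of weight one. The image of $\det(u,\cdot)$ on $V$ has dimension at most $k$.

If $\xi u$ lies in its kernel, Theorem 3 gives $\xi\Pi_{k-1}(\alpha)\subseteq\Pi_k(\alpha)$. Thus $\xi$ is a polynomial in $\alpha$ of some degree $\delta\le k-1$. If $\delta\ge2$, then $\alpha^{k-\delta}\in\Pi_{k-1}(\alpha)$ but $\xi\alpha^{k-\delta}\notin\Pi_k(\alpha)$. So the kernel has dimension at most two. ∎

Let $N_2$ be the number of points of weight two. Since $[w-1]\le(q+1)[w-2]$ for $w\ge3$, an extremal $U$ satisfies
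$$N_2\ge[k-2]-(q+1)\deg G_2.\tag{8}$$

**Proposition 9.** Let $U\subseteq K^2$ be extremal with $k\le\nu$. Then either some point has weight $k-1$, or $k\ge4$ and $N_2>0$.

*Proof.* For $k\le3$ the first alternative holds, because $\deg G_1=[k-2]$. Suppose that $k\ge4$ and $N_2=0$. Since $[k-2]>(q+1)[k-4]$, (8) gives $\deg G_2>[k-4]$. Lemma 5 then forces
$$\langle k-4,k-3\mid0,\dots,k-5\rangle=0.$$
By (2) and (5), there is a tight set $A\subseteq\{0,\dots,k-3\}$ with $|A|\ge2$.

We attach a polynomial to each tight set $B$, in analogy with the pure conditions of White and Whiteley [WW]. Put $V_B=\sum_{i\in B}C_i$, with basis $z_0,\dots,z_{|B|}$. For a variable vector $x\in U\otimes K$, let
$$\eta_i(x)=a_i(x)b_i-b_i(x)a_i$$
be the contraction of $\omega_i$ with $x$. This form vanishes at $x$. So the $|B|\times(|B|+1)$ coefficient matrix of the $\eta_i(x)$, $i\in B$, kills the column $(z_h(x))_h$. Its signed maximal minors are therefore $F_Bz_0,\dots,F_Bz_{|B|}$ for some form $F_B\in\mathrm{Sym}(V_B)$ of degree $|B|-1$.

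The set $\{0,\dots,k-2\}$ is tight; call its polynomial $F$. At a vector of weight one, $\eta_0,\dots,\eta_{k-2}$ become the independent forms $t_0,\dots,t_{k-2}$. Hence $F\ne0$. Also $F_A$ divides $F$, because it divides every coefficient of $\eta_0\wedge\dots\wedge\eta_{k-2}$.

By Theorem 3 and Moore's lemma, $\omega_0,\dots,\omega_{k-2}$ and $\omega_1,\dots,\omega_{k-1}$ are bases of the same space. So $\sigma$, acting semilinearly on $\mathrm{Sym}(U^*)$, fixes $F$ up to a scalar. It permutes the irreducible factors of $F$ over $K$ in orbits of length dividing $n$. Since $\deg F=k-2<\nu$, it fixes each factor up to a scalar.

Fix $j\in A$. The row $\eta_j$ has its entries in the prime ideal $(a_j,b_j)$, and $V_A\ne C_j$. So $F_A$ lies in this ideal, and hence so does one of its irreducible factors $\Psi$. As $\sigma$ fixes $\Psi$ up to a scalar,
$$\Psi\in\mathrm{Sym}(V_0),\qquad\text{where }V_0=\bigcap_i\sigma^iV_A .$$
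The space $V_0$ is a proper $\sigma$-invariant subspace of $U^*$, so it does not contain $C_j$. The kernel of $\mathrm{Sym}(V_0)\to\mathrm{Sym}(U^*/C_j)$ is generated by $V_0\cap C_j$, and it contains $\Psi$. Thus $V_0\cap C_j$ is one-dimensional and is spanned by $\Psi$.

So $\Psi$ is a linear form in $C_j$ that is fixed by $\sigma$ up to a scalar. Then $\Psi(U)$ is one-dimensional over $\mathbb F_q$, and $\ker\Psi$ is a hyperplane of $U$ contained in a single point. ∎

**Proof of "only if" in Theorem 1(b) for $d=1$.** Here $k\le\nu$, with $k<\nu$ if $q=2$. The proof of Theorem 1(a) provides a point of weight one, so $U$ is extremal. If some point has weight $k-1$, then $U$ has type II.

Otherwise $k\ge4$ and there is a point of weight two. Scale $v$ there so that $S=\Pi_2(\alpha)$. Then $T+\alpha T\subseteq W$, where $\dim T=k-2$ and $\dim W=k-1$. Lemma 7 gives $T=\mu\Pi_{k-2}(\alpha)$, and hence $W=\mu\Pi_{k-1}(\alpha)$. If $\deg\alpha\ge k+1$, then Lemmas 8 and 7 show that $U$ has type I.

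The remaining case is $\deg\alpha=k=\nu$, so $q\ge3$. Choose a $K$-basis of $K^2$ inside $U$. By Cramer's rule, the coordinates of vectors of $U$ are quotients of elements of $W$, so they lie in $\mathbb F_q(\alpha)$. We may therefore replace $K$ by $\mathbb F_q(\alpha)$ and apply Proposition 11 below. ∎

## 5. Rank equal to the prime degree

In this section $n$ is prime, and "progression" means arithmetic progression in $\mathbb Z_n$ with nonzero difference.

For a subspace $S\subseteq K$ of dimension $w$, let $M_S$ be the matroid on $\mathbb Z_n$ represented by the maps $\sigma^i|_S$. It is translation invariant of rank $w$. By Moore's lemma, every progression of length at most $w$ is independent.

Let $S^\perp$ be the complement of $S$ under the trace form. Then $S\otimes K$ and $S^\perp\otimes K$ are orthogonal complements in $K^n$, so the dual of $M_S$ is $M_{S^\perp}$. The connectivity function
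$$\lambda(A)=\operatorname{rk}A+\operatorname{rk}A^c-w=\operatorname{rk}A+\operatorname{rk}^*A-|A|$$
is submodular and invariant under complementation and duality.

**Lemma 10.** Let $3\le w\le n-3$.

(a) $\lambda(A)\ge\min(2,|A|,|A^c|)$ for all $A$.

(b) If $A$ and $A^c$ both contain a three-term progression, then $\lambda(A)\ge3$.

*Proof.* We follow Hamidoune's isoperimetric method [H]. If $A'\ne A$ is a translate of $A$ meeting $A$, call $A\cap A'$ and $A\setminus A'$ *pieces* of $A$. Submodularity and complementation give
$$\lambda(A\cap A')+\lambda(A\cup A')\le2\lambda(A),\qquad\lambda(A\setminus A')+\lambda(A'\setminus A)\le2\lambda(A).\tag{9}$$

(a) Sets of size at most two are independent and coindependent, so they have $\lambda(A)=|A|$. The components of $M_S$ are the cosets of a subgroup and are not singletons. So $M_S$ is connected, and $\lambda\ge1$ on nonempty proper subsets.

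A smallest counterexample therefore has $3\le|A|<n/2$ and $\lambda(A)=1$. By (9) its pieces have $\lambda\le1$, so they are singletons. Then $|A|=2$, a contradiction.

(b) There cannot be both a circuit $Z$ and a cocircuit $Z^*$ of size three. Indeed, by Cauchy–Davenport at least five translates of $Z$ would meet $Z^*$, with intersection sizes summing to nine. One intersection would be a singleton, which is impossible for a circuit and a cocircuit. By duality we may assume that all triples are coindependent.

Suppose that (b) fails, and choose $A$ smallest with $\lambda(A)\le2$ and $\operatorname{rk}A\ge3$. Then $|A|<n/2$ and $|A|=\operatorname{rk}A+\operatorname{rk}^*A-\lambda(A)\ge4$. By (9) and (a), each piece of $A$ has $\lambda\le2$, and so has rank at most two by minimality. In particular, neither $A$ nor any piece of size at least three is a progression.

We use Vosper's theorem in this form: if $|B|,|B'|\ge2$ and $|B|+|B'|\le n-1$, then $|B+B'|\ge|B|+|B'|$ unless both sets are progressions.

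Let $Z$ be a largest piece, so that $|A|\le2|Z|$. If $|Z|=2$, then $|A|=4$ and each nonzero difference in $A$ occurs exactly twice. Then $|A-A|=7$, contrary to Vosper's theorem. So $|Z|\ge3$, and Vosper's theorem gives $|A-Z|\ge|A|+|Z|$.

Suppose that a translate of $Z$ contains some $x\in A$ and two elements outside $A$. Then $x$ lies in the closure of $A^c$, so
$$\lambda(A\setminus x)=\lambda(A)-\operatorname{rk}A+\operatorname{rk}(A\setminus x).$$
By (a), this forces $\lambda(A\setminus x)=2$ and $\operatorname{rk}(A\setminus x)=\operatorname{rk}A$, contradicting minimality.

Hence each translate of $Z$ that meets $A$ does so in at least $|Z|-1$ elements, and $Z$ itself does so in $|Z|$ elements. Summing over translates gives
$$|A||Z|>(|Z|-1)(|A|+|Z|).$$
So $|A|>|Z|(|Z|-1)\ge2|Z|$, a contradiction. ∎

**Proposition 11.** Let $q\ge3$ and let $k=n\ge5$ be prime. If $U\subseteq K^2$ is extremal and has a point of weight two, then $U$ has type I.

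*Proof.* By Theorem 3, $W$ is a hyperplane of $K$. After scaling one coordinate we may assume $W=\ker\mathrm{Tr}_{K/\mathbb F_q}$. Then $\sum_i\omega_i=0$, and $T=S^\perp$ at every point.

Since there is a point of weight two, all weights are at most $n-2$. If the weight $n-2$ occurs, then $U$ is equivalent to $\Pi_2(\alpha)\times T$ with $\dim(T+\alpha T)\le n-1$, and Lemma 7 applies. So assume that all weights are at most $n-3$. Put
$$E_h=\langle0,-h\mid1,\dots,n-4\rangle\qquad(h=1,2).$$
We show that $E_1/E_2$ is constant, and deduce that all points of weight two have the same space $S$ up to a scalar.

**Step 1: values at a point of weight two.** Let $S=\Pi_2(\alpha)$ at $P$. The conjugates $\alpha_i=\sigma^i(\alpha)$ are distinct. So every pair is a basis of $M_S$, and any $n-2$ of the $t_i$ are independent. By (4),
$$E_h(P)=\kappa(\alpha_{-h}-\alpha_0)\det(t_{-h},t_0,\dots,t_{n-4})\ne0,$$
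with $\kappa$ independent of $h$. Since $T=S^\perp$, we have $\sum_i(\alpha_i-\alpha_{-3})t_i=0$. Therefore
$$\frac{E_1(P)}{E_2(P)}=-\frac{(\alpha_{-1}-\alpha_0)(\alpha_{-2}-\alpha_{-3})}{(\alpha_{-2}-\alpha_0)(\alpha_{-1}-\alpha_{-3})}.\tag{10}$$
In particular, $\overline{E_1}$ and $\overline{E_2}$ are nonzero forms of degree $q[n-4]$. By Lemma 5 both are divisible by $G_2^q$, so
$$\deg G_2\le[n-4].\tag{11}$$

**Step 2: a divisibility in the other direction.** Work over the field of rational functions in the $X_i,Y_i$. The quotient of $U^*$ by $\ell_1,\dots,\ell_{n-4}$ is four-dimensional, and in its exterior square
$$\omega_0+\omega_{-2}=-(\omega_{-1}+\omega_{-3}).$$
The Pfaffian quadratic form vanishes on each $\omega_i$ and has polar form $\wedge$. Applying it gives $E_2=\langle-1,-3\mid1,\dots,n-4\rangle$, in every characteristic. Hence
$$\overline{\langle0,-2\mid2,\dots,n-3\rangle}=\overline{E_2}^{\,q}.\tag{12}$$

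Write $\{f,g,h\}=f\wedge g\wedge h\wedge\omega_{-2}\wedge\ell_2\wedge\dots\wedge\ell_{n-4}$. For $z\in\{a,b\}$ and $x\in U^*$, put
$$D_z=\{z,\ell_1,\ell_{n-3}\},\qquad H_x=\{a,b,x\}.$$
Cramer's rule in dimension three gives
$$D_zH_x=\{z,x,\ell_{n-3}\}\{a,b,\ell_1\}+\{z,\ell_1,x\}\{a,b,\ell_{n-3}\}.$$
Here $\{a,b,\ell_1\}=\pm E_2$, and $\{a,b,\ell_{n-3}\}$ specialises to $\pm\overline{E_2}^{\,q}$ by (12). So $\overline{E_2}$ divides $\gcd(\overline{D_a},\overline{D_b})\,\overline{H_x}$.

Both $\overline{D_a}$ and $\overline{D_b}$ are $q$-th powers, and hence so is their gcd. This gcd divides $X\overline{D_b}-Y\overline{D_a}=\pm\overline D$, which is a nonzero scalar multiple of $G_1$ by (7). Since $[w-1]=1+q[w-2]$ for $w\ge2$, every $q$-th power dividing $G_1$ divides $G_2^q$. Thus
$$\overline{E_2}\ \text{ divides }\ G_2^q\,\overline{H_x}\qquad\text{for all }x\in U^*.\tag{13}$$

As $E_2\ne0$, some $H_x$ is nonzero, and $\deg\overline{H_x}=q[n-4]-q$. So $G_2\ne1$. There is therefore a point of weight $w$ with $3\le w\le n-3$. In particular $n\ge7$.

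**Step 3: there is a point of weight three.** At the point just found, consider $\sum_{i\in A}C_i$. Its restriction to $U\cap P$ has dimension $\operatorname{rk}A$. The kernel of this restriction contains the $t_i$ with $i\in A$, which span a space of dimension $\operatorname{rk}^*A$. So $\rho(A)\ge|A|+\lambda(A)$.

For $A$ disjoint from the progression $\{1,-1,-3\}$, Lemma 10 gives $\lambda(A)\ge|A\cap\{0,-2,-4\}|$. By (2),
$$H:=\langle0,-2,-4\mid2,\dots,n-5\rangle\ne0.$$
The choices $x=a_{-4}$ and $x=b_{-4}$ give $H_x=\pm X_{n-4}H$ and $H_x=\pm Y_{n-4}H$. So (13) shows that $\overline{E_2}$ divides $G_2^q\overline H$. Since $\deg\overline H=q^2[n-6]$,
$$\deg G_2\ge[n-4]-q[n-6]=q^{n-5}+1.\tag{14}$$
Lemma 5 applied to $H$ gives $\deg G_3\le[n-6]$. So the points of weight at least four contribute at most $(q+1)[n-6]$ to $\deg G_2$. This is less than $q^{n-5}$ because $q\ge3$. Hence some point has weight exactly three.

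**Step 4: a common factor.** Write $E_h=A_hX_{n-4}+B_hY_{n-4}$, and put $R=A_1B_2-A_2B_1$. Both $X_{n-4}R$ and $Y_{n-4}R$ lie in the ideal $(E_1,E_2)$, so $G_2^q$ divides $\overline R$.

Since $q\ge3$, the form $\overline R$ has degree $2q[n-5]<q^{n-4}$. By (14), $\overline R=0$. As $R$ has degree $2<q$ in each pair of its variables, $R=0$. By unique factorisation,
$$E_1=\Phi Q_1,\qquad E_2=\Phi Q_2,$$
where $Q_1$ and $Q_2$ do not involve $X_{n-4}$ or $Y_{n-4}$.

**Step 5: $Q_1$ and $Q_2$ are constant.** Let $P$ have weight three. View $M_S$ as a configuration of $n$ distinct points in a projective plane. We have $E_1(P)=E_2(P)=0$. By (4) and matroid duality, for $1\le j\le n-4$:

- $\partial_jE_1(P)\ne0$ if and only if $\{j,0,-1\}$ and $\{j,-2,-3\}$ are both bases;
- $\partial_jE_2(P)\ne0$ if and only if $\{j,0,-2\}$ and $\{j,-1,-3\}$ are both bases.

Consider the $2\times2$ matrix of these derivatives for $j=1$ and $j=n-4$. For each entry, one of the two triples is a progression and so is a basis. The other four triples are translates of
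$$\{0,1,4\},\quad\{1,3,4\},\quad\{0,3,4\},\quad\{0,1,3\}.$$
If two of these were dependent, then $0,1,3,4$ would be collinear. Their line would be invariant under translation by $3$, and so would contain all the points. This is impossible, so the matrix has at most one zero entry.

In particular, $\partial_{n-4}E_h(P)=Q_h(P)\,\partial_{n-4}\Phi(P)$ is nonzero for some $h$. Then $Q_h(P)\ne0$, so $\Phi(P)=0$. It follows that
$$\partial_jE_h(P)=Q_h(P)\,\partial_j\Phi(P)\qquad\text{for all }j\text{ and }h.$$
So the matrix has rank one, and it cannot have exactly one zero entry. Thus all four displayed triples are bases. Consequently no three of $0,-1,-2,-3$ are collinear.

Now suppose that $\partial_j\Phi(P)=0$ for some $j$ with $1\le j\le n-4$. Then $j$ lies on one of the lines spanned by $\{0,-1\}$ and $\{-2,-3\}$, and also on one of the lines spanned by $\{0,-2\}$ and $\{-1,-3\}$. Two such lines meet only in one of the points $0,-1,-2,-3$, which is a contradiction.

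So $\Phi$ involves every pair $(X_j,Y_j)$ with $1\le j\le n-4$. Since $E_h$ has degree one in each pair, $Q_h$ is constant.

**Step 6: conclusion.** Take two points of weight two, with spaces $\Pi_2(\alpha)$ and $\Pi_2(\beta)$. By Step 5, their cross-ratios (10) agree. So some $\gamma\in\mathrm{PGL}(2,K)$ maps $\alpha_i$ to $\beta_i$ for $-3\le i\le0$. The maps $\gamma$ and $\gamma^\sigma$ agree on $\alpha_{-2},\alpha_{-1},\alpha_0$, so $\gamma\in\mathrm{PGL}(2,q)$. Hence $\Pi_2(\beta)$ is a scalar multiple of $\Pi_2(\alpha)$.

Fixing $\alpha$, we see that every point of weight two contains a nonzero vector of $U\cap\alpha^{-1}U$. By (8), (11) and $q\ge3$,
$$N_2\ge[n-2]-(q+1)[n-4]>[n-3].$$
So $\dim(U\cap\alpha^{-1}U)\ge n-2$, that is, $\dim(U+\alpha U)\le n+2$. Lemma 7 shows that $U$ has type I. ∎

## 6. Proof of Theorem 1(b) in all dimensions

In the stated range, type I satisfies $k_i+k_j\le k-d+1\le\nu\le\deg\alpha$. So the "if" direction follows from [JV] and the direct count for type II.

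For the converse we use induction on $d$; the case $d=1$ is proved above. Let $d\ge2$ and $m=k-d$. Take $u$, $U'$ and $U_Q$ as in (6). The equality $|L_U|=\theta(k,d)$ forces $|L_{U'}|=\theta(k-1,d-1)$, and it forces every $U_Q$ to be extremal. By induction, $U'$ has type I or II.

Suppose first that $L_{U'}$ has a point $Q$ of weight $m$. A complement of $U_Q$ in $U$ has dimension $d-1$ and spans $K^{d+1}/KU_Q$. So $U$ is equivalent to $U_Q\times\mathbb F_q^{d-1}$. By the case $d=1$, $U_Q$ has type I or II, and hence so does $U$.

Otherwise $U'=\bigoplus_{i=1}^d\Pi_{k_i}(\alpha)v_i$, with all $k_i\le m-1\le\nu-2$. Let $U_i=U_{Kv_i}$, which has dimension $k_i+1$. By Theorem 3, $W(U_i)$ is a scalar multiple of $\Pi_{k_i}(\alpha)$. Lemma 8 gives $\dim(U_i+\alpha U_i)\le k_i+3$.

We have $U=\sum_iU_i$, and every $U_i+\alpha U_i$ contains $\Pi_2(\alpha)u$. Therefore
$$\dim(U+\alpha U)\le2+\sum_{i=1}^d(k_i+1)=k+d+1.$$
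By Lemma 7, $U$ has type I. ∎

## 7. Sharpness: proof of Theorem 1(c)

For $V\subseteq K^2$ of dimension $r$, the space $U=V\times\mathbb F_q^{d-1}$ satisfies $|L_U|=|L_V|+q^r[d-1]$, and all its points outside $L_V$ have weight one. Spaces of type I or II have $d+1$ independent points whose weights sum to the rank. So if all weights of $V$ are less than $r/2$, then $U$ has neither type. It therefore suffices to give suitable examples on a line.

**The bound $k\le\nu+d$.** Any $V\subseteq\mathbb F_{q^\nu}^2$ of dimension $\nu+2$ has $|L_V|=q^\nu+1<\theta(\nu+2,1)$.

**The bound $k\le\nu+d-1$.** Let $\nu\ge5$. Take $V\subseteq\mathbb F_{q^\nu}^2$ of dimension $\nu+1$ containing $\{(x,x^q):x\in\mathbb F_{q^\nu}\}$. Then $|L_V|=q^\nu+1=\theta(\nu+1,1)$, and all weights are at most two.

**The bound $k\le\nu+d-2$ for $q=2$.** Let $K=\mathbb F_2(g)$ with $g^7=g^3+1$. Put
$$S_1=\langle1+g,\ g+g^2,\ g^4\rangle,\qquad S_2=\langle1+g,\ g+g^2,\ g^3\rangle,$$
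$$V=(S_1\times S_2)\oplus\langle(g^2+g^3,\ g^4)\rangle.$$
Then $\dim V=7$. The discrete logarithms to base $g$ are as follows.

| Set | Logarithms |
|---|---|
| $S_1\setminus\{0\}$ | $A=\{4,16,31,32,62,79,121\}$ |
| $S_2\setminus\{0\}$ | $B=\{3,15,31,32,62,84,104\}$ |
| $g^2+g^3+S_1$ | $A'=\{7,11,33,51,63,85,93,105\}$ |
| $g^4+S_2$ | $B'=\{4,16,34,38,46,79,94,121\}$ |

The two coordinate points have weight three. The other points of $L_V$ are $K(g^j,1)$, where $j$ runs through the $49+64=113$ differences in $A-B$ and $A'-B'$ modulo $127$. These occur with the following multiplicities.

- **Seven times** (3 values): 17, 47, 59.
- **Three times** (16 values): 0, 1, 13, 29, 39, 55, 69, 81, 89, 96, 99, 100, 111, 118, 122, 126.
- **Once** (44 values): 3, 5, 6, 7, 11, 14, 16, 25, 26, 27, 28, 30, 31, 35, 37, 40, 44, 48, 51, 54, 57, 64, 66, 67, 71, 74, 75, 76, 77, 84, 85, 88, 90, 91, 92, 97, 101, 102, 104, 105, 106, 112, 114, 116.

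So $L_V$ has $44$, $16$ and $5$ points of weights one, two and three respectively. Its size is $65=\theta(7,1)$, and all its weights are less than $7/2$. ∎

The classification for $q=2$ and $k=\nu+d-1$, and for ranks beyond those in Theorem 1(b), is not settled here.
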